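\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Ext}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bom}{\bar\omega}
\newcommand{\wom}{\widehat\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rcapa}{cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[Dirichlet problem with arbitrary boundary]{The Dirichlet problem for $p$-harmonic functions on unbounded domains with arbitrary boundary}
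\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete unbounded metric space with a doubling measure and a $p$-Poincar\'e inequality, $1<p<\infty$, and let $\Om\subset X$ be any open set whose complement has positive capacity. We give necessary and sufficient conditions for the existence, and for the uniqueness, of a finite-energy solution to the Dirichlet problem for $p$-harmonic functions in $\Om$. This removes the assumptions of uniformity, uniform perfectness, unbounded boundary and codimensionality from a theorem of Korte, Rogovin, Shanmugalingam and Takala. The main step is an intrinsic description of the traces of Sobolev functions on an arbitrary closed set, together with a bounded linear extension operator. In $\R^n$ this answers a trace problem recorded as open by Tyulenev for $1<p\le n$.
\end{abstract}

\maketitle
\tableofcontents

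\section{Introduction}

The Dirichlet problem on an unbounded domain raises two questions. Which boundary data are traces of functions of finite energy, and do these data leave any freedom at infinity? Korte, Rogovin, Shanmugalingam and Takala~\cite{KRST} answered both for an unbounded uniform domain $\Om$ whose boundary is unbounded, is uniformly perfect, and carries a measure $\nu$ with
\begin{equation}\label{eq:codim}
\nu(B(x,r))\simeq r^{-\theta}\mu(B(x,r)),\qquad x\in\partial\Om,\ r>0,
\end{equation}
for some $0<\theta<p$. Their Theorem~1.1 gives exactly one $p$-harmonic function of finite energy for each datum in the homogeneous Besov space $HB^{1-\theta/p}_{p,p}(\partial\Om,\nu)$. In this paper we answer both questions with no regularity assumption on the domain or its boundary.

{\bf Structural assumptions.} We assume only the following.
\begin{enumerate}
\item $1<p<\infty$, and $(X,d,\mu)$ is a complete unbounded metric measure space with a doubling measure and a $p$-Poincar\'e inequality. A point $b\in X$ is fixed.
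\item $\Om\subset X$ is open, and $E:=X\setminus\Om$ has positive $p$-capacity.
\end{enumerate}
For a uniform domain one takes $X=\overline\Om$ as in~\cite{KRST}, so that $E=\partial\Om$.

Without~\eqref{eq:codim} we need a substitute for the Besov energy. We fix finitely many systems of dyadic cubes in $X$. We write $\ell(Q)$ for the scale of a cube, and $Q\sim Q'$ if two cubes have the same scale and their closures meet. In Section~\ref{sec:measures} an explicit recursion attaches to each cube a discrete capacity $\Ca_Q$ of $E\cap\overline Q$, the capacity density
\[
\tau_Q=\big(\Ca_Q\,\ell(Q)^p/\mu(Q)\big)^{1/(p-1)}\in[0,1),
\]
and a normalized equilibrium measure $\bom_Q$ on $E\cap\overline Q$. All the $\bom_Q$ are absolutely continuous with respect to one Radon measure $\omega$ on $E$. Two Sobolev functions agree $\omega$-a.e.\ exactly when they agree quasieverywhere on $E$. For an $\omega$-measurable $f:E\to\R$, set
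\begin{gather*}
\Theta_f(Q,Q'):=\frac{\min\{\tau_Q,\tau_{Q'}\}}{\ell(Q)}
\Big(\iint|f(x)-f(y)|^p\,d\bom_Q(x)\,d\bom_{Q'}(y)\Big)^{1/p},\\
f^\sharp(z):=\sup\{\Theta_f(Q,Q'):\ Q\sim Q',\ z\in Q\},\\
\|f\|_E^p:=\int_X(f^\sharp)^p\,d\mu+\sup_Q\ \Ca_Q\iint|f(x)-f(y)|^p\,d\bom_Q(x)\,d\bom_Q(y).
\end{gather*}

By a solution with data $f$ we mean a function in the homogeneous Sobolev space $D^{1,p}(X)$ that is $p$-harmonic in $\Om$ and equals $f$ $\omega$-a.e.\ on $E$. The first main theorem settles existence.

\begin{theorem}\label{thm:exist}
The Dirichlet problem with data $f$ has a solution if and only if $\|f\|_E<\infty$. In that case
\[
\min\Big\{\int_Xg_u^p\,d\mu:\ u\text{ is a solution with data }f\Big\}\simeq\|f\|_E^p .
\]
The comparison constants depend only on $p$ and on the doubling and Poincar\'e constants.
\end{theorem}

The second main theorem describes all solutions.

\begin{theorem}\label{thm:unique}
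Let $\|f\|_E<\infty$. The solution with data $f$ is unique unless both
\begin{equation}\label{eq:H}
\int_1^\infty\Big(\frac{r}{\mu(B(b,r))}\Big)^{1/(p-1)}dr<\infty
\end{equation}
and
\begin{equation}\label{eq:C}
\liminf_{r\to\infty}\ \rcapa_p\big(E\cap B(b,r),B(b,2r)\big)<\infty .
\end{equation}
If both hold, then $u\mapsto\lim_{r\to\infty}\fint_{B(b,r)}u\,d\mu$ is a bijection from the set of solutions onto $\R$.
\end{theorem}

Condition~\eqref{eq:H} is the known criterion for $p$-hyperbolicity of $X$; see~\cite{HoK,BBL}. Under~\eqref{eq:codim} with unbounded boundary, \eqref{eq:H} and~\eqref{eq:C} exclude each other, and we recover the theorem of~\cite{KRST}. Uniqueness can fail for a uniform domain with connected unbounded boundary (Example~\ref{ex:cusp}).

Most of the paper is spent on the following trace theorem.

\begin{theorem}\label{thm:trace}
Every $u\in D^{1,p}(X)$ satisfies $\|u|_E\|_E\lesssim\|g_u\|_{L^p(X)}$. Conversely, there is a linear operator $\Ext$ from $\{f:\|f\|_E<\infty\}$ into $D^{1,p}(X)$ such that $\Ext f=f$ $\omega$-a.e.\ and $\|g_{\Ext f}\|_{L^p(X)}\lesssim\|f\|_E$. The constants do not depend on $E$.
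\end{theorem}

For uniform domains the first term of $\|f\|_E^p$ is comparable to a double integral over the boundary, like the Besov energy that it replaces (Corollary~\ref{cor:uniform}).

We now compare with earlier work. Traces under codimension conditions were found by Mal\'y~\cite{Maly} and by Gibara and Shanmugalingam~\cite{GS}. For $p=2$, the trace energy on uniform domains was described under a capacity density condition by Kajino and Murugan~\cite{KM} and by Cao and Chen~\cite{CC}. For closed subsets of $\R^n$, Shvartsman~\cite{Shv} solved the trace problem when $p>n$. Vodop'yanov and Tyulenev~\cite{VT} solved it for sets with a uniform lower bound on Hausdorff content, and Tyulenev~\cite{T2} extended this to metric spaces. For general compact sets and $1<p\le n$, Tyulenev~\cite{T1} constructed linear extensions from the trace space of $W^{1,p}$ into $W^{1,p-\eps}$, and recorded the problem without loss of exponent as open~\cite[Problem~A]{T1}. We know of no earlier solution; Corollary~\ref{cor:inhom} gives one.

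Several ideas below come from elsewhere. The function $f^\sharp$ is a variant of Calder\'on's maximal function~\cite{Cal}, and the division into thick and thin cubes follows~\cite{T1}, with capacity in place of Hausdorff content. Equilibrium measures on trees are standard~\cite{AL}, and Lemma~\ref{lem:sum} is an inequality of Wolff type~\cite{HW,COV}. Linear extension on weighted trees was studied by Fefferman and Klartag~\cite{FK}. A linear extension theorem and a trace formula for all finite weighted trees were recently proved in~\cite{Planar}, and we claim no novelty for the case of a single tree. Our task is to pass from trees to $X$, where nearby points can be far apart in any one tree.

As for uniqueness, Hansevi~\cite{Han} obtained a unique global energy minimizer on general unbounded sets, for data already given as a finite-energy function on $\Om$. Gibara, Korte and Shanmugalingam~\cite{GKS} found that solutions in the present sense need not be unique for uniform domains with bounded codimensional boundary. Theorem~\ref{thm:unique} is related to the capacity criteria for $D_p$-massive sets of Grigor'yan and Holopainen; see Hao~\cite{Hao} for references and a version on graphs. Limits at infinity of Sobolev functions are studied in~\cite{KN}.

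Our solutions have finite energy on all of $X$. For uniform domains this is no restriction. For other domains we do not describe the boundary values of those functions in $D^{1,p}(\Om)$ that fail to extend to $X$.

Section~\ref{sec:measures} constructs the measures. Sections~\ref{sec:trace} and~\ref{sec:ext} prove the two halves of Theorem~\ref{thm:trace}. Section~\ref{sec:zero} compares two notions of zero boundary values, Section~\ref{sec:proof} proves Theorems~\ref{thm:exist} and~\ref{thm:unique}, and Section~\ref{sec:examples} gives consequences and examples.

\section{Definitions and preliminary results}

We follow~\cite{BB,HKST} for the calculus of upper gradients. The space $D^{1,p}(X)$ consists of the measurable functions with a $p$-weak upper gradient in $L^p(X)$. The minimal one is denoted $g_u$, and $N^{1,p}(X)=D^{1,p}(X)\cap L^p(X)$. A set is \emph{polar} if its Sobolev $p$-capacity is zero, and q.e.\ means outside a polar set. Sobolev functions that agree q.e.\ are identified. For $A\subset B$, $\rcapa_p(A,B)$ is the infimum of $\int_Xg_w^p\,d\mu$ over $w\in N^{1,p}(X)$ with $w\ge1$ q.e.\ on $A$ and $w=0$ outside $B$.

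We write $\|\cdot\|_p$ for the norm of $L^p(X,\mu)$, $p'=p/(p-1)$, $u_A=\fint_Au\,d\mu$, and $M$ for the noncentered maximal operator. Unless stated otherwise, constants in $\lesssim$ and $\simeq$ depend only on $p$ and the doubling and Poincar\'e constants. We use the following known facts.

\begin{enumerate}
\item[(P1)] $X$ is proper and connected, and $\mu(B(x,r)\setminus B(x,r/2))\gtrsim\mu(B(x,r))$. In particular $\mu(X)=\infty$. See~\cite[Chapters~3 and~4]{BB}.
\item[(P2)] By~\cite{KZ} and~\cite{HaK}, $X$ supports a $(p,q)$-Poincar\'e inequality for some $1\le q<p$. Hence $\tilde g_u:=(M(g_u^q))^{1/q}$ satisfies $\|\tilde g_u\|_p\lesssim\|g_u\|_p$, and for every ball $B$ of radius $r$,
\[
\Big(\fint_B|u-u_B|^p\,d\mu\Big)^{1/p}\lesssim r\inf_B\tilde g_u .
\]
\item[(P3)] A set is polar if and only if it is $\mu$-null and the nonconstant rectifiable curves meeting it have $p$-modulus zero~\cite[Proposition~1.48]{BB}. A polar set lies in open sets of arbitrarily small capacity~\cite[Theorem~5.31]{BB}. Quasievery point is a Lebesgue point of a given $u\in D^{1,p}(X)$~\cite[Theorem~9.2.8]{HKST}.
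\item[(P4)] A function in $N^{1,p}(X)$ that vanishes q.e.\ on $E$ is an $N^{1,p}$-limit of Lipschitz functions with compact support in $\Om$~\cite[Theorem~4.8]{Sha}.
\item[(P5)] With the norm $\|g_u\|_p+|u_{B(b,1)}|$, $D^{1,p}(X)$ is a reflexive Banach space. It is complete by (P2) and the completeness of $N^{1,p}$ on balls, and Cheeger's differential~\cite{Ch} embeds it isomorphically in $L^p(X;\R^m)\times\R$ for some $m$.
\end{enumerate}

\begin{lemma}[Hyt\"onen--Kairema]\label{lem:cubes}
There are $N\in\mathbb N$ and $0<\eps<1$, depending only on the doubling constant, with the following property. For arbitrarily small $\eta>0$ there are scales $\ell_j=\ell_0\eta^j$ and Borel partitions $\D^t_j$ of $X$, $1\le t\le N$, $j\in\Z$, such that
\begin{enumerate}
\item $\D^t_{j+1}$ refines $\D^t_j$;
\item each $Q\in\D^t_j$ has diameter at most $\ell_j$ and contains a ball of radius $\eps\ell_j$;
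\item each ball of radius $\eps\ell_j$ lies in a member of $\D_j:=\bigsqcup_t\D_j^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Theorems~2.2 and~4.1]{HyK} with $\delta=1/96$, there are $N$ nested systems whose cubes of generation $k$ lie between balls of radii $c_1\delta^k$ and $C_1\delta^k$, and every ball of radius $r$ lies in a cube of diameter at most $Cr$. As $X$ is connected and unbounded, cubes of generation $k$ have diameter at least $c_1\delta^k$. So every ball of radius $c_1\delta^k/C$ lies in a cube of generation $k$. Now keep only every $m$th generation, so that $\eta=\delta^m$.
\end{proof}

A \emph{cube} $Q\in\D^t_j$ carries its system $t$ and generation $j$ as labels, and $\ell(Q)=\ell_j$. We write $R\le Q$ if $R$ is $Q$ or a descendant of $Q$ in the same system, and $R<Q$ if also $R\ne Q$. Cubes of the same generation, from any systems, are \emph{neighbors}, $Q\sim Q'$, if their closures meet. In particular $Q\sim Q$. There is $L$, \emph{independent of $\eta$}, such that each cube has at most $L$ neighbors and $\mu(Q)\le L\mu(Q')$ when $Q\sim Q'$.

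We take $\eta\le\eps/10$. One more smallness condition, depending only on $p$ and $L$, is imposed in Lemma~\ref{lem:Lambda}. With that, $\eta$ is fixed and constants may depend on it.

Put $Q^*=\{x:\dist(x,Q)\le2\ell(Q)\}$. For numbers $a_Q\ge0$, the maximal theorem gives
\begin{equation}\label{eq:star}
\big\|\sup_Qa_Q\one_{Q^*}\big\|_p\lesssim\big\|\sup_Qa_Q\one_Q\big\|_p .
\end{equation}
A \emph{ray from $Q\in\D_j$} is a sequence $\xi=(R_i)_{i\ge j}$ in which $R_j=Q$ and each $R_{i+1}$ is a child of $R_i$. It \emph{lands} at the unique point $\pi(\xi)$ of $\bigcap_i\overline{R_i}$.

\begin{lemma}\label{lem:polar}
If $a_Q\ge0$ and $\sup_Qa_Q\one_Q\in L^p(X)$, then the landing points of the rays with $\sum_i\ell_ia_{R_i}=\infty$ form a polar set.
\end{lemma}

\begin{proof}
By~\eqref{eq:star}, $g=\sup_Qa_Q\one_{Q^*}$ is in $L^p(X)$. If such a ray lands at $x$, then $g\ge a_{R_i}$ on $B(x,\ell_i)$, so $g(x)=\infty$. A nonconstant rectifiable curve through $x$ crosses $B(x,\ell_i)\setminus B(x,\ell_{i+1})$ for all large $i$, so $g$ has infinite integral along it. Apply (P3).
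\end{proof}

\section{Capacity densities and measures on the boundary}\label{sec:measures}

Put $c_Q=\mu(Q)/\ell(Q)^p$. For $Q\in\D_j$ and $n\ge j$, let $\Ca^n_Q$ be the minimum of $\sum_{R\le Q}c_R\psi_R^p$ over all $\psi\ge0$ such that
\[
\sum_{S\le R\le Q}\psi_R\ge1\quad\text{whenever }S\le Q,\ S\in\D_n,\ \overline S\cap E\neq\varnothing .
\]
These numbers decrease in $n$ and are at most $c_Q$. Define
\[
\Ca_Q=\lim_{n\to\infty}\Ca_Q^n,\qquad\tau_Q=(\Ca_Q/c_Q)^{1/(p-1)},\qquad
h_{Q,R}=\prod_{R<P\le Q}(1-\tau_P)\quad(R\le Q).
\]
Define $\tau^n_Q$ and $h^n_{Q,R}$ in the same way from $\Ca^n$. Then $\tau_Q^j$ is $1$ or $0$ according as $\overline Q$ meets $E$ or not. For $n>j$, fixing $\psi_Q=s$ gives
\[
\Ca^n_Q=\min_{0\le s\le1}\Big\{c_Qs^p+(1-s)^p\sum_{R\text{ child of }Q}\Ca^n_R\Big\}.
\]
At the minimum $c_Qs^{p-1}=(1-s)^{p-1}\sum_R\Ca_R^n$, and this common value is $\Ca^n_Q$. So the minimizing $s$ is $\tau_Q^n$. By induction the optimal $\psi$ is $\psi^n_R=\tau^n_Rh^n_{Q,R}$ on generations up to $n$, and zero afterwards. Letting $n\to\infty$, we get
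\begin{equation}\label{eq:rec}
\Ca_Q=c_Q\tau_Q^{p-1}=(1-\tau_Q)^{p-1}\sum_{R\text{ child of }Q}\Ca_R .
\end{equation}

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item[(a)] $1-\tau_Q\gtrsim1$, and $\tau_R\lesssim\tau_Q$ for every child $R$ of $Q$.
\item[(b)] For every cube $R$ and every $t$, there is a neighbor $R^t$ of $R$ in system $t$ with $\tau_R\lesssim\tau_{R^t}$.
\item[(c)] For q.e.\ $x\in E$, every ray landing at $x$ satisfies $\sum_i\tau_{R_i}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum in~\eqref{eq:rec} is at most $\sum_Rc_R=\eta^{-p}c_Q$, so $\tau_Q\le\eta^{-p'}(1-\tau_Q)$. This gives the first claim. The second follows from~\eqref{eq:rec}, since $c_R\simeq c_Q$.

(b) Let $\psi$ be the sum of the optimal functions for $\Ca^n_{R'}$, over the neighbors $R'$ of $R$ in system $t$. For $P\le R$, let $\tilde\psi_P$ be the sum of $\psi_{P'}$ over the neighbors $P'$ of $P$ in system $t$. Suppose that $S\le R$, $S\in\D_n$ and $x\in\overline S\cap E$. The cubes of system $t$ containing $x$ are neighbors, generation by generation, of the cubes between $R$ and $S$. So $\tilde\psi$ is admissible for $\Ca_R^n$, and $\Ca^n_R\lesssim\sum_{R'}\Ca^n_{R'}$. Let $n\to\infty$ and take for $R^t$ the $R'$ with largest $\Ca_{R'}$.

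(c) Fix $Q$. The functions $\psi^n$ are bounded in the weighted space $\ell^p(c)$ and converge pointwise, hence weakly, to $\psi_R=\tau_Rh_{Q,R}$. By Mazur's lemma there are convex combinations $\tilde\psi^k$ of them such that $\chi=\sum_k|\tilde\psi^k-\psi|$ is in $\ell^p(c)$. Along a ray from $Q$ that lands in $E$, each $\psi^n$ has sum $1$, while $\psi$ has sum $1-\prod_i(1-\tau_{R_i})$. If $\sum_i\tau_{R_i}<\infty$, the latter is less than $1$, and so $\sum_i\chi_{R_i}=\infty$. Apply Lemma~\ref{lem:polar} with $a_R=\chi_R/\ell(R)$, and take the union over $Q$.
\end{proof}

By~\eqref{eq:rec} there is a unique Borel measure $\wom_Q$ on the compact space of rays from $Q$ such that
\[
\wom_Q(\{\text{rays through }R\})=h_{Q,R}^{p-1}\,\Ca_R,\qquad R\le Q .
\]
Its restriction to the rays through $R$ is $h_{Q,R}^{p-1}\wom_R$. Almost every ray has $\tau_{R_i}>0$ for all $i$, and hence lands in the closed set $E$. Let $\omega_Q$ be the image of $\wom_Q$ under $\pi$. It is a measure of mass $\Ca_Q$ on $E\cap\overline Q$. Since $\sum_i\tau_{R_i}h_{Q,R_i}\le1$ along each ray,
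\begin{equation}\label{eq:omega}
\omega_Q=(1-\tau_Q)^{p-1}\sum_{R\text{ child of }Q}\omega_R,\qquad
\sum_{R\le Q}\tau_Rh_{Q,R}^p\,\omega_R\le\omega_Q .
\end{equation}
We set $\bom_Q=\omega_Q/\Ca_Q$, with $\bom_Q=0$ if $\Ca_Q=0$, and $\omega=\sum_{Q\in\D_0}\omega_Q$. By~\eqref{eq:omega}, a set is $\omega$-null if and only if it is null for every $\omega_Q$. By Lemma~\ref{lem:tau}(c), $\omega\ne0$.

We shall use the seminorms $\beta_Q(\varphi)=\tau_Q\ell(Q)^{-1}\|\varphi\|_{L^p(\bom_Q)}$. They satisfy
\begin{equation}\label{eq:beta}
\mu(Q)\beta_Q(\varphi)^p=\tau_Q\int|\varphi|^p\,d\omega_Q,\qquad
\mu(Q)\beta_Q(\varphi)^{p-1}=\ell(Q)\,\Ca_Q^{1/p}\Big(\int|\varphi|^p\,d\omega_Q\Big)^{1/p'} .
\end{equation}

The next lemma is a Hardy inequality.

\begin{lemma}\label{lem:hardy}
For $\psi\ge0$, put $H_Q=\int(\sum_{R\in\xi}\psi_R)^p\,d\wom_Q(\xi)$. Then
\[
\sup_QH_Q+\sum_Q\tau_QH_Q\lesssim\sum_Rc_R\psi_R^p .
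\]
\end{lemma}

\begin{proof}
Since $\tau\le2(1-\sqrt{1-\tau})$, telescoping gives $\sum_{R\in\xi}\tau_Rh_{Q,R}^{1/2}\le2$. Apply H\"older's inequality with these weights along $\xi$ and integrate. With $\kappa=(p-1)/2$ we get
\[
H_Q\le2^{p-1}\sum_{R\le Q}c_R\psi_R^p\,h_{Q,R}^{\kappa}.
\]
This bounds the supremum. For the sum, fix $R$ and put $s_Q=\sum_{R<P\le Q}\tau_P$. Then
\[
\sum_{Q>R}\tau_Qh_{Q,R}^\kappa\le\sum_{Q>R}\tau_Qe^{-\kappa s_Q}\le\int_0^\infty e^{-\kappa s}\,ds=1/\kappa .\qedhere
\]
\end{proof}

\section{The trace estimate}\label{sec:trace}

\begin{proposition}\label{prop:trace}
The measure $\omega$ vanishes on polar sets. Every $u\in D^{1,p}(X)$ satisfies
\begin{equation}\label{eq:trace}
\sup_Q\int|u-u_Q|^p\,d\omega_Q+\big\|\sup_Q\beta_Q(u-u_Q)\one_Q\big\|_p^p\lesssim\|g_u\|_p^p
\end{equation}
and $\|u|_E\|_E\lesssim\|g_u\|_p$.
\end{proposition}

\begin{proof}
Put $a_Q=\inf_Q\tilde g_u$. These numbers increase along rays. By (P2), $|u_Q-u_{Q'}|\lesssim\ell(Q)a_Q$ when $Q'$ is a child or a neighbor of $Q$.

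Call $R$ \emph{principal} if its parent $P$ satisfies $a_P\le2^m<a_R$ for some $m\in\Z$. Put $\psi_R=\ell(R)a_R$ for principal $R$, and $\psi_R=0$ otherwise. In each system, the principal cubes with $2^m<a_R\le2^{m+1}$ are disjoint and lie in $\{\tilde g_u>2^m\}$. Hence $\sum_Rc_R\psi_R^p\lesssim\|g_u\|_p^p$.

Along a ray $\xi=(R_i)$ from $Q$, we have $a_{R_i}\le2a_P$, where $P$ is the last principal cube of the ray up to $R_i$, or $P=Q$ if there is none. Summing geometric series gives
\[
W_Q(\xi):=\sum_i|u_{R_{i+1}}-u_{R_i}|\lesssim\ell(Q)a_Q+\sum_{R\in\xi}\psi_R .
\]
Since $\Ca_Q\ell(Q)^p\le\mu(Q)$, with $H_Q$ as in Lemma~\ref{lem:hardy} we obtain
\begin{equation}\label{eq:W}
\int W_Q^p\,d\wom_Q\lesssim\mu(Q)a_Q^p+H_Q\lesssim\|g_u\|_p^p .
\end{equation}

If $u\ge1$ on an open set $U$, then $1\le|u_Q|+W_Q$ on all rays landing in $U$. So $\omega_Q(U)\le C_Q\|u\|^p_{N^{1,p}(X)}$, with $C_Q$ independent of $u$ and $U$. By (P3), $\omega_Q$ vanishes on polar sets.

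Consequently $\wom_Q$-a.e.\ ray lands at a Lebesgue point of $u$, and then $|u(\pi(\xi))-u_Q|\le W_Q(\xi)$. Thus~\eqref{eq:W} bounds the first term of~\eqref{eq:trace}. With~\eqref{eq:beta} it also gives
\[
\beta_Q(u-u_Q)^p\lesssim a_Q^p+\tau_QH_Q/\mu(Q),
\]
so Lemma~\ref{lem:hardy} bounds the second term. Finally,
\[
\Theta_u(Q,Q')\le\beta_Q(u-u_Q)+\beta_{Q'}(u-u_{Q'})+Ca_Q .
\]
The bound for $\|u|_E\|_E$ now follows from~\eqref{eq:trace} and~\eqref{eq:star}.
\end{proof}

By~\eqref{eq:trace} and (P2), restriction is continuous from $D^{1,p}(X)$ to each $L^p(\omega_Q)$. Moreover, if $\omega_Q\neq0$, then
\begin{equation}\label{eq:norm}
\|g_u\|_p+\|u\|_{L^p(\omega_Q)}\quad\text{is an equivalent norm on }D^{1,p}(X).
\end{equation}

The values of a Sobolev function q.e.\ on $E$ can be recovered from its values $\omega$-a.e.

\begin{lemma}\label{lem:recover}
Let $u\in D^{1,p}(X)$, and let $R_i(x)$ be the cube of $\D^1_i$ containing $x$. For q.e.\ $x\in E$,
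\begin{equation}\label{eq:recover}
u(x)=\lim_{n\to\infty}\frac{\sum_{i=0}^n\tau_{R_i(x)}\int u\,d\bom_{R_i(x)}}{\sum_{i=0}^n\tau_{R_i(x)}} .
\end{equation}
In particular, $u=0$ $\omega$-a.e.\ if and only if $u=0$ q.e.\ on $E$.
\end{lemma}

\begin{proof}
We have $\tau_R|\int u\,d\bom_R-u_R|\le\ell(R)\beta_R(u-u_R)$. By~\eqref{eq:trace} and Lemma~\ref{lem:polar}, these quantities are summable along $(R_i(x))$ for q.e.\ $x$. For q.e.\ $x\in E$ we also have $u_{R_i(x)}\to u(x)$ by (P3), and $\sum_i\tau_{R_i(x)}=\infty$ by Lemma~\ref{lem:tau}(c). These three facts give~\eqref{eq:recover}.
\end{proof}

\section{The extension operator}\label{sec:ext}

We build the extension one scale at a time. At each scale the current function is moved towards the local mean of $f$, at a rate proportional to the capacity density. Where $E$ is thick, this erases the earlier steps. Where $E$ is thin, the gradients of the steps accumulate, and we first prove an inequality that controls such sums.

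\subsection*{Thin cubes}
Put $\tau_0=1/(2p)$. Call $Q$ \emph{thin} if $\tau_Q<\tau_0$, and \emph{thick} otherwise. If $Q$ is thin, then $(1-\tau_Q)^{p-1}\ge1/2$, so its children satisfy $\sum_R\omega_R\le2\omega_Q$. H\"older's inequality and~\eqref{eq:beta} then give
\begin{equation}\label{eq:decay}
\sum_{R\text{ child of }Q}\mu(R)\beta_R(\varphi)^{p-1}\le2\eta\,\mu(Q)\beta_Q(\varphi)^{p-1}\qquad(Q\text{ thin}).
\end{equation}

An \emph{entry cube} is a thin cube whose parent is thick. For an entry cube $S$, let $Y_S$ be $S$ with all its thick descendants removed. Within one system the sets $Y_S$ are pairwise disjoint. Also
\begin{equation}\label{eq:sparse}
\mu(Y_S)\ge\mu(S)/2 .
\end{equation}
Indeed, \eqref{eq:decay} with $\varphi=1$ reads $\sum_R\mu(R)\tau_R^{p-1}\le2\eta^p\mu(Q)\tau_Q^{p-1}$. Iterating it shows that the maximal thick descendants lying $n$ generations below $S$ have total measure at most $(2\eta^p)^n\mu(S)$. Summing over $n\ge1$ gives~\eqref{eq:sparse}.

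A \emph{pair} is an ordered pair $(R,R')$ of neighbors. It is \emph{thin} if both cubes are thin. The parents of $R$ and $R'$ again form a pair, of which $(R,R')$ is called a child. Fix $k\in\Z$. For a function $\Lambda\ge0$ on the pairs of generation greater than $k$, put
\[
\Lambda^*=\sup_{(R,R')}\Lambda(R,R')\one_{R\cup R'},\qquad
\Lambda^\Sigma=\sum_{(R,R')\text{ thin}}\Lambda(R,R')\one_R .
\]

\begin{lemma}\label{lem:sum}
Suppose that every thin pair $(Q,Q')$ satisfies
\begin{equation}\label{eq:pairdecay}
\sum_{(R,R')\text{ child of }(Q,Q')}\mu(R)\Lambda(R,R')^{p-1}\le A\eta\,\mu(Q)\Lambda(Q,Q')^{p-1}.
\end{equation}
If $\eta$ is small enough in terms of $A$, $p$ and $L$, then $\|\Lambda^\Sigma\|_p\lesssim\|\Lambda^*\|_p$.
\end{lemma}

\begin{proof}
Put $s=\min\{1,p-1\}$. The children of $(Q,Q')$ have $\sum\mu(R)\le L\mu(Q)$. So H\"older's inequality and~\eqref{eq:pairdecay} give, for small $\eta$,
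\begin{equation}\label{eq:half}
\sum_{(R,R')\text{ child of }(Q,Q')}\mu(R)\Lambda(R,R')^s\le\tfrac12\mu(Q)\Lambda(Q,Q')^s .
\end{equation}
Let $H=M((\Lambda^*)^s)$. We claim that every cube $Q_0$ of generation greater than $k$ satisfies
\begin{equation}\label{eq:carleson}
\sum_{(R,R')\text{ thin},\ R\le Q_0}\mu(R)\Lambda(R,R')^s\lesssim\int_{Q_0^*}(\Lambda^*)^s\,d\mu\lesssim\int_{Q_0}H\,d\mu .
\end{equation}
From a pair in this sum, pass to parents for as long as they occur in the sum. We stop at a thin pair $(S,S')$ in which either $S=Q_0$, or one of $S,S'$ is an entry cube $P\subset Q_0^*$. By~\eqref{eq:half}, the pairs leading to $(S,S')$ contribute at most $2\mu(S)\Lambda(S,S')^s$. In the first case this is at most $2\int_{Q_0}(\Lambda^*)^s\,d\mu$, and there are at most $L$ such pairs. In the second case it is at most $C\int_{Y_P}(\Lambda^*)^s\,d\mu$ by~\eqref{eq:sparse}. Each $P$ occurs at most $2L$ times, and the sets $Y_P$ overlap at most $N$ times. This proves the first inequality in~\eqref{eq:carleson}. The second follows from doubling.

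Let $0\le\varphi\in L^{(p/s)'}(X)$ and $y>0$. In each system, the maximal cubes of generation greater than $k$ with $\varphi_R>y$ are disjoint and lie in $\{CM\varphi>y\}$. Apply~\eqref{eq:carleson} to them and integrate in $y$. As $s\le1$, this yields
\[
\int(\Lambda^\Sigma)^s\varphi\,d\mu\le\sum_{(R,R')\text{ thin}}\mu(R)\Lambda(R,R')^s\varphi_R
\lesssim\int H\,M\varphi\,d\mu\lesssim\|\Lambda^*\|_p^s\,\|\varphi\|_{(p/s)'} .
\]
Duality completes the proof.
\end{proof}

\subsection*{The construction}
Let $Q^\circ=\{x:\dist(x,X\setminus Q)\ge\eps\ell(Q)/2\}$. By Lemma~\ref{lem:cubes}(3), normalizing the functions
\[
\min\{\eps/2,\ (\dist(\cdot,X\setminus Q)/\ell_j-\eps/2)_+\},\qquad Q\in\D_j,
\]
gives a partition of unity $\{\phi_Q\}_{Q\in\D_j}$. Each $\phi_Q$ is $C/\ell_j$-Lipschitz and vanishes outside the closed set $Q^\circ$.

Suppose that $Q\in\D^t_j$, $x\in Q^\circ$, and $R\in\D_i$ with $i>j$ and $\dist(x,R)\le\ell_i$. The cube $R^t$ of Lemma~\ref{lem:tau}(b) lies within distance $3\ell_i<\eps\ell_j/2$ of $x$. Therefore
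\begin{equation}\label{eq:inside}
R^t<Q .
\end{equation}
If $i=j+1$, then Lemma~\ref{lem:tau}(a) and (b) give $\tau_R\le C_0\tau_Q$ for a constant $C_0$. Define
\[
\sigma_Q=\min\{1,C_0\tau_Q/\tau_0\},\qquad
\bar\sigma_j=\sum_{Q\in\D_j}\sigma_Q\phi_Q,\qquad
\rho_P=(1-\tau_P/\tau_0)_+ .
\]
Note that $\rho_P\le(1-\tau_P)^p$, and $\rho_P=0$ if $P$ is thick. We have just shown that
\begin{equation}\label{eq:damp}
1-\bar\sigma_j(x)\le\rho_P\quad\text{whenever }P\in\D_{j+1}\text{ and }\dist(x,P)\le\ell_{j+1}.
\end{equation}

Now let $\|f\|_E<\infty$. Then $f\in L^p(\omega_Q)$ for every $Q$, and we put
\[
m_Q=\int f\,d\bom_Q,\qquad I_Q=\int|f-m_Q|^p\,d\omega_Q\le\|f\|_E^p .
\]
Fix $k\in\Z$, choose $T\in\D_k$ containing $B(b,\eps\ell_k)$, and let $U=B(b,\eps\ell_k/2)\subset T^\circ$. Define locally Lipschitz functions by
\begin{equation}\label{eq:iter}
F_k=m_T,\qquad F_i=F_{i-1}+\sum_{R\in\D_i}\sigma_R\phi_R\,(m_R-F_{i-1})\quad(i>k).
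\end{equation}
To treat the initial term like the others, let $\mathcal Q=\{T\}\cup\bigcup_{j>k}\D_j$, and reset $\sigma_T=1$ and $\phi_T=1$.

We next define a majorant for the steps in~\eqref{eq:iter}. For $R<Q$, let $\Pi_{Q,R}$ be the product of $\rho_P$ over the cubes $R\le P<Q$ other than the child of $Q$. For cubes and pairs of generation greater than $k$, put
\begin{gather*}
\Phi_R=\Big(\sum_{Q\in\mathcal Q,\ Q>R}\sigma_Q\Pi_{Q,R}\,|f-m_Q|^p\Big)^{1/p},\qquad
\Delta(R,R')=\inf_{\gamma\in\R}\big[\beta_R(f-\gamma)+\beta_{R'}(f-\gamma)\big],\\
\Lambda(R,R')=\Delta(R,R')+\beta_{R'}(\Phi_{R'}).
\end{gather*}

\begin{lemma}\label{lem:Lambda}
If $\eta$ is small enough in terms of $p$ and $L$, then $\|\Lambda^*\|_p+\|\Lambda^\Sigma\|_p\lesssim\|f\|_E$, uniformly in $k$.
\end{lemma}

\begin{proof}
Let $(R,R')$ be a child of a thin pair $(Q,Q')$. Since $\Phi_{R'}\le\Phi_{Q'}+|f-m_{Q'}|$, for every $\gamma$ we have
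\[
\Lambda(R,R')\le\beta_R(f-\gamma)+\beta_{R'}(f-\gamma)+\beta_{R'}(\Phi_{Q'})+\beta_{R'}(f-m_{Q'}).
\]
Apply~\eqref{eq:decay} to each term, use $\beta_{Q'}(f-m_{Q'})\le2\beta_{Q'}(f-\gamma)$, and minimize over $\gamma$. This shows that $\Lambda$ satisfies~\eqref{eq:pairdecay} with $A$ depending only on $p$ and $L$. So does $\Delta$, by using the first two terms only. We fix $\eta$ so that Lemma~\ref{lem:sum} applies to both. It remains to bound $\Lambda^*$.

Choosing for $\gamma$ the mean $m_R$ or $m_{R'}$ of the cube with larger $\tau$, we see that
\[
\Delta(R,R')\le\Theta_f(R,R')+\Theta_f(R,R)+\Theta_f(R',R').
\]
By~\eqref{eq:star} and Lemma~\ref{lem:sum}, $\|\Delta^*\|_p+\|\Delta^\Sigma\|_p\lesssim\|f\|_E$. By~\eqref{eq:star} again, it now suffices to prove
\begin{equation}\label{eq:goal}
\big\|\sup_R\beta_R(\Phi_R)\one_R\big\|_p\lesssim\|f\|_E .
\end{equation}

For $Q\in\mathcal Q$, put $\vartheta_Q=(\sigma_QI_Q/\mu(Q))^{1/p}$. Then $\mu(T)\vartheta_T^p\le\|f\|_E^p$. For $Q\ne T$ we have $\sigma_Q\lesssim\tau_Q$, and so
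\begin{equation}\label{eq:theta}
\vartheta_Q\lesssim\beta_Q(f-m_Q)\le\min\{\Delta(Q,Q),\ \inf_Qf^\sharp\}.
\end{equation}
If $R$ is thick, only its parent $Q$ can contribute to $\Phi_R$. As $\omega_R\lesssim\omega_Q$, we get $\beta_R(\Phi_R)\lesssim\vartheta_Q$. So the thick cubes satisfy~\eqref{eq:goal}.

For the thin cubes, note that $\Pi_{Q,R}\lesssim h_{Q,R}^p$, because $\rho_P\le(1-\tau_P)^p$ and the two missing factors are bounded below by Lemma~\ref{lem:tau}(a). Also, if $R$ is thin and $\Pi_{Q,R}\ne0$, then $Q$ has a thin child or a thin grandchild. Let $\mathcal G$ be the family of such $Q\in\mathcal Q$. By~\eqref{eq:beta} and~\eqref{eq:omega},
\[
\sum_{R\text{ thin}}\mu(R)\beta_R(\Phi_R)^p
\lesssim\sum_{Q\in\mathcal G}\sigma_Q\sum_{R<Q}\tau_Rh_{Q,R}^p\int|f-m_Q|^p\,d\omega_R
\le\sum_{Q\in\mathcal G}\mu(Q)\vartheta_Q^p .
\]
The cube $T$ contributes at most $\|f\|_E^p$. By~\eqref{eq:theta}, the other thin cubes of $\mathcal G$ contribute at most $C\|\Delta^\Sigma\|_p^p$. A thick $Q\in\mathcal G\setminus\{T\}$ has an entry cube $S$ as a child or grandchild, so $\mu(Q)\vartheta_Q^p\lesssim\int_{Y_S}(f^\sharp)^p\,d\mu$ by~\eqref{eq:sparse} and~\eqref{eq:theta}. Each $S$ is used at most twice, so these cubes contribute at most $C\|f^\sharp\|_p^p$. This proves~\eqref{eq:goal}.
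\end{proof}

\begin{lemma}\label{lem:point}
If $i>k$, $R\in\D_i$ and $x\in U\cap\overline R$, then
\[
\tau_R\,|m_R-F_{i-1}(x)|\lesssim\ell_i\sum_{R'\sim R}\Lambda(R,R').
\]
\end{lemma}

\begin{proof}
We may assume $\tau_R>0$. By~\eqref{eq:iter}, $F_{i-1}(x)$ is a convex combination $\sum w_Qm_Q$ over the cubes $Q\in\mathcal Q$ of generations $j<i$, with
\[
w_Q=\sigma_Q\phi_Q(x)\prod_{j<l<i}(1-\bar\sigma_l(x)).
\]
Let $Q$ belong to system $t$ and $w_Q>0$. Then $x\in Q^\circ$, so $R^t<Q$ by~\eqref{eq:inside}. The cube $R^t$ and all its ancestors are within distance $\ell_i$ of $x$. Applying~\eqref{eq:damp} to those of generations $j+2,\dots,i$ gives $w_Q\le\sigma_Q\Pi_{Q,R^t}$. By H\"older's and Jensen's inequalities, the sum over the cubes of system $t$ therefore satisfies
\[
\sum w_Q|m_{R^t}-m_Q|\le\Big(\sum w_Q\int|f-m_Q|^p\,d\bom_{R^t}\Big)^{1/p}\le\|\Phi_{R^t}\|_{L^p(\bom_{R^t})} .
\]
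Hence
\[
|m_R-F_{i-1}(x)|\le\sum_{t=1}^N\Big(|m_R-m_{R^t}|+\|\Phi_{R^t}\|_{L^p(\bom_{R^t})}\Big).
\]
Since $\tau_R\lesssim\tau_{R^t}$, multiplying the $t$th term by $\tau_R/\ell_i$ gives at most $C\Lambda(R,R^t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The first assertion is in Proposition~\ref{prop:trace}. We construct $\Ext$ in three steps.

\emph{Step 1: gradients.} Let $\Lip F(x)=\limsup_{y\to x}|F(y)-F(x)|/d(x,y)$. This is an upper gradient of $F$ when $F$ is locally Lipschitz. By~\eqref{eq:iter},
\[
F_i(y)-F_i(x)=(1-\bar\sigma_i(y))\big(F_{i-1}(y)-F_{i-1}(x)\big)
+\sum_{R\in\D_i}\sigma_R\big(\phi_R(y)-\phi_R(x)\big)\big(m_R-F_{i-1}(x)\big).
\]
Using Lemma~\ref{lem:point} and induction, we get for $x\in U$
\[
\Lip F_n(x)\lesssim\sum_{i=k+1}^n\ \prod_{l=i+1}^n(1-\bar\sigma_l(x))\sum_{x\in R\in\D_i}\ \sum_{R'\sim R}\Lambda(R,R').
\]
The thin pairs contribute at most $\Lambda^\Sigma(x)$. If a pair that is not thin occurs in this sum, let $i_*$ be the last generation in which one does. By~\eqref{eq:damp}, $\bar\sigma_{i_*-1}(x)=1$, so all terms with $i\le i_*-2$ vanish. Thus the remaining pairs come from at most two generations, and
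\begin{equation}\label{eq:lip}
\Lip F_n\le g:=C(\Lambda^*+\Lambda^\Sigma)\quad\text{on }U,\text{ for all }n .
\end{equation}

\emph{Step 2: the limit and its boundary values.} Apply Lemma~\ref{lem:polar} with $a_R=\max_{R'\sim R}\Lambda(R,R')$, and use Lemma~\ref{lem:point}. We obtain a polar set $Z$ such that every ray landing at a point $x\in U\setminus Z$ satisfies
\begin{equation}\label{eq:summable}
\sum_{i>k}\tau_{R_i}|m_{R_i}-F_{i-1}(x)|<\infty .
\end{equation}
Applied to the $N$ rays of cubes containing $x$, this shows that $F_n(x)$ converges to a limit $F(x)$. Lemma~\ref{lem:point} also gives $|F-m_T|\lesssim\ell_k\Lambda^*$ on $U\setminus Z$. Since $p$-almost every curve avoids $Z$, \eqref{eq:lip} shows that $g$ is a $p$-weak upper gradient of $F$ in $U$.

Fix a cube $Q$. For $\wom_Q$-a.e.\ ray, with landing point $x$, we have $m_{R_i}\to f(x)$ by the martingale convergence theorem. By Lemma~\ref{lem:tau}(c) and Proposition~\ref{prop:trace}, we also have $x\notin Z$ and $\sum_i\tau_{R_i}=\infty$ for almost every ray. If $x\in U$, then~\eqref{eq:summable} forces $F(x)=f(x)$. So $F=f$ $\omega$-a.e.\ on $U\cap E$.

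\emph{Step 3: letting $k\to-\infty$.} Let $\zeta$ be a $C/\ell_k$-Lipschitz cutoff that equals $1$ on $B(b,\eps\ell_k/8)$ and vanishes outside $B(b,\eps\ell_k/4)$. Put
\[
\Ext_kf=m_T+\zeta\,(F-m_T).
\]
This is linear in $f$ and equals $f$ $\omega$-a.e.\ on $E\cap B(b,\eps\ell_k/8)$. It has $C(\Lambda^*+\Lambda^\Sigma)$ as a $p$-weak upper gradient, so $\|g_{\Ext_kf}\|_p\lesssim\|f\|_E$ by Lemma~\ref{lem:Lambda}. By~\eqref{eq:norm}, $\Ext_kf$ stays bounded in $D^{1,p}(X)$ as $k\to-\infty$.

Fix a free ultrafilter on the negative integers, and let $\Ext f$ be the weak limit of $\Ext_kf$ along it, which exists by (P5). Then $\Ext$ is linear, and the energy bound passes to the limit. Restriction to each $L^p(\omega_Q)$ is weakly continuous, so $\Ext f=f$ $\omega$-a.e.
\end{proof}

\section{Zero boundary values and the value at infinity}\label{sec:zero}

\begin{definition}
A function $u\in D^{1,p}(X)$ is \emph{$p$-harmonic} in $\Om$ if it is continuous there and $\int_\Om g_u^p\,d\mu\le\int_\Om g_{u+v}^p\,d\mu$ for all $v\in D^{1,p}(X)$ with compact support in $\Om$.
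\end{definition}

Two spaces of perturbations are relevant. Let $D_E$ consist of the functions in $D^{1,p}(X)$ that vanish q.e.\ on $E$. By Lemma~\ref{lem:recover} and~\eqref{eq:norm}, it is a closed subspace on which $\|g_v\|_p$ is an equivalent norm. Let $D_c\subset D_E$ be the closure of the Lipschitz functions with compact support in $\Om$. By (P4), $D_c$ contains every member of $D_E$ with bounded support.

In this section $B_k=B(b,2^k)$ and $V_k=2^{-kp}\mu(B_k)$. Condition~\eqref{eq:H} is equivalent to $\sum_{k\ge1}V_k^{-1/(p-1)}<\infty$. Let $\chi_k=\min\{1,(2-2^{1-k}d(\cdot,b))_+\}$, which equals $1$ on $B_{k-1}$ and $0$ outside $B_k$. For $v\in D^{1,p}(X)$, put $e_k=2^{-kp}\int_{B_k}|v-v_{B_k}|^p\,d\mu$. By (P1) and (P2),
\begin{equation}\label{eq:ek}
\sum_{k\ge1}e_k\lesssim\sum_{k\ge1}\int_{B_k\setminus B_{k-1}}\tilde g_v^p\,d\mu\lesssim\|g_v\|_p^p .
\end{equation}
We have $|v_{B_k}-v_{B_{k-1}}|\lesssim(e_k/V_k)^{1/p}$. So if~\eqref{eq:H} holds, H\"older's inequality shows that
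\[
v(\infty):=\lim_{k\to\infty}v_{B_k}
\]
exists and is a continuous linear functional of $v$. Since then $e_k/V_k\to0$, we also have
\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\fint_{B(b,r)}|v-v(\infty)|\,d\mu=0 .
\end{equation}

\begin{lemma}\label{lem:density}
If~\eqref{eq:H} fails, then $D_c=D_E$. If~\eqref{eq:H} holds, then $D_c=\{v\in D_E:v(\infty)=0\}$.
\end{lemma}

\begin{proof}
Suppose that~\eqref{eq:H} fails, and let $v\in D_E$. By truncation we may assume that $v$ is bounded. Given $n$, choose $n'$ with $S:=\sum_{k=n}^{n'}V_k^{-1/(p-1)}\ge n$, and put $\chi=S^{-1}\sum_{k=n}^{n'}V_k^{-1/(p-1)}\chi_k$. Then $\chi=1$ on $B_{n-1}$ and $\|g_\chi\|_p^p\le2^pS^{1-p}$. So $\chi v\in D_c$, and
\[
\|g_{v-\chi v}\|_p\le\|g_v\one_{X\setminus B_{n-1}}\|_p+\|v\|_\infty\|g_\chi\|_p\to0\quad\text{as }n\to\infty .
\]

Now suppose that~\eqref{eq:H} holds. As $\mu(X)=\infty$, the functional $v(\infty)$ vanishes on functions with bounded support, and hence on $D_c$. Conversely, let $v\in D_E$ with $v(\infty)=0$. The functions $v_\delta=\operatorname{sgn}(v)(|v|-\delta)_+$ tend to $v$ in $D_E$ as $\delta\to0$. For fixed $\delta$ and large $k$ we have $|v_{B_k}|\le\delta$, and so $|v_\delta|\le|v-v_{B_k}|$. Therefore
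\[
\|g_{v_\delta-\chi_kv_\delta}\|_p^p\lesssim\int_{X\setminus B_{k-1}}g_v^p\,d\mu+e_k\to0
\]
by~\eqref{eq:ek}. Hence $v_\delta\in D_c$, and so $v\in D_c$.
\end{proof}

\begin{theorem}\label{thm:codim}
The quotient $D_E/D_c$ has dimension one if both~\eqref{eq:H} and~\eqref{eq:C} hold, and dimension zero otherwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:density} we may assume~\eqref{eq:H}. We must show that~\eqref{eq:C} holds if and only if some $v\in D_E$ has $v(\infty)=1$.

Given such a $v$, put $w=(1-2v)_+$. Then $w=1$ q.e.\ on $E$, and $w\le2|v-v_{B_k}|$ for large $k$. Testing with $\chi_kw$ gives
\[
\rcapa_p(E\cap B_{k-1},B_k)\lesssim\|g_v\|_p^p+e_k\lesssim\|g_v\|_p^p ,
\]
so~\eqref{eq:C} holds.

Conversely, \eqref{eq:C} gives radii $r_n\to\infty$ and functions $0\le w_n\le1$ of bounded support and uniformly bounded energy, with $w_n=1$ q.e.\ on $E\cap B(b,r_n)$. By (P5) a subsequence converges weakly to some $w$. Then $w(\infty)=\lim_nw_n(\infty)=0$, and $w=1$ $\omega$-a.e. By Lemma~\ref{lem:recover}, $v=1-w$ is as required.
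\end{proof}

\section{Solving the Dirichlet problem: proofs of Theorems~\ref{thm:exist} and~\ref{thm:unique}}\label{sec:proof}

The uniqueness argument in the next lemma is Cheeger's~\cite{Ch}, and is also used in~\cite{KRST}.

\begin{lemma}\label{lem:coset}
For each $G\in D^{1,p}(X)$, the coset $G+D_c$ contains exactly one function that is $p$-harmonic in $\Om$. It minimizes $\int_Xg_u^p\,d\mu$ over the coset.
\end{lemma}

\begin{proof}
For $v\in D_E$ we have $g_{u+v}=g_u$ a.e.\ on $E$. So by density a $p$-harmonic function minimizes the energy over its coset. Conversely, a minimizer becomes continuous in $\Om$, and hence $p$-harmonic, after a change on a polar set~\cite{KS}. The energy is convex, continuous and coercive on the coset, so a minimizer exists by (P5).

Let $u$ and $v$ be two minimizers. Strict convexity of $L^p$ gives $g_u=g_v$ a.e. For $c\in\mathbb Q$, let $w$ be the pointwise median of $u$, $v$ and $c$. Then $w\in D^{1,p}(X)$ and $|w-u|\le|v-u|$, so $w-u\in D_c$ by Lemma~\ref{lem:density} and~\eqref{eq:limit}. Now $g_w\le g_u$ a.e., and $g_w=0$ a.e.\ on the set where $c$ lies strictly between $u$ and $v$. By minimality, $g_u=g_v=0$ a.e.\ on that set. Varying $c$, we get $g_u=g_v=0$ a.e.\ on $\{u\ne v\}$. Hence $g_{u-v}=0$ a.e.\ in $X$. As $u-v\in D_E$, it follows that $u=v$.
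\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Any solution $u$ satisfies $\|f\|_E\lesssim\|g_u\|_p$ by Proposition~\ref{prop:trace}. Conversely, let $\|f\|_E<\infty$. By Lemma~\ref{lem:recover}, the functions in $D^{1,p}(X)$ equal to $f$ $\omega$-a.e.\ are those of $\Ext f+D_E$. The energy attains its minimum on this closed affine space, at some $u$. In particular $u$ minimizes over $u+D_c$, so it is a solution by Lemma~\ref{lem:coset}. Finally $\|g_u\|_p\le\|g_{\Ext f}\|_p\lesssim\|f\|_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:coset}, the solutions correspond bijectively to the cosets of $D_c$ in $\Ext f+D_E$. By Theorem~\ref{thm:codim} there is only one coset, unless both~\eqref{eq:H} and~\eqref{eq:C} hold. In that case Lemma~\ref{lem:density} shows that the cosets are labeled by the value $u(\infty)$, and every real value occurs. By~\eqref{eq:limit}, $u(\infty)$ is the limit in the statement.
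\end{proof}

\section{Consequences and examples}\label{sec:examples}

Let $\Om$ be an unbounded uniform domain in a complete space with a doubling measure and a $p$-Poincar\'e inequality. Then $X=\overline\Om$, with the measure $\mu|_\Om$, satisfies the first structural assumption, and $D^{1,p}(\Om)=D^{1,p}(X)$. See~\cite[Theorem~4.4]{BS} and~\cite[Proposition~7.1]{AS}, the latter applied after multiplication by Lipschitz cutoffs.

\begin{corollary}\label{cor:uniform}
Let $\Om$ be such a domain, and let $E=\partial\Om$ have positive $p$-capacity in $X$. Then Theorems~\ref{thm:exist} and~\ref{thm:unique} hold for solutions in $D^{1,p}(\Om)$. Moreover, with constants depending also on the uniformity constant,
\[
\int_X(f^\sharp)^p\,d\mu\simeq\iint_{\partial\Om\times\partial\Om}|f(x)-f(y)|^p\,dJ(x,y),
\qquad J=\sum_{Q\sim Q'}c_Q\min\{\tau_Q,\tau_{Q'}\}^p\,\bom_Q\otimes\bom_{Q'} .
\]
\end{corollary}

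\begin{proof}
Only the last statement needs proof. The double integral equals $\sum_{Q\sim Q'}\mu(Q)\Theta_f(Q,Q')^p$, which dominates $\|f^\sharp\|_p^p$. Only cubes $Q$ whose closure meets $E$ contribute to this sum. By the corkscrew property of uniform domains, each of them contains a ball $B_Q$ of radius comparable to $\ell(Q)$ on which $\dist(\cdot,E)\simeq\ell(Q)$. These balls have bounded overlap, and $\mu(Q)\Theta_f(Q,Q')^p\lesssim\int_{B_Q}(f^\sharp)^p\,d\mu$.
\end{proof}

\begin{example}
Assume the hypotheses of~\cite{KRST}, and take $b\in\partial\Om$. By~\cite[Lemmas~2.16 and~6.3]{KRST}, Sobolev functions agree $\nu$-a.e.\ on $\partial\Om$ if and only if they agree q.e.\ there. By~\cite[Proposition~5.1]{KRST} and Theorem~\ref{thm:trace}, the Besov seminorm and $\|\cdot\|_E$ describe the same traces and are comparable on them. Next, apply~\cite[Proposition~2.14]{KRST} to the sets $\partial\Om\cap B(b,r)$ and $B(b,4r)\setminus B(b,2r)$. Together with~\eqref{eq:codim}, it gives
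\[
\rcapa_p(\partial\Om\cap B(b,r),B(b,2r))\gtrsim\mu(B(b,r))/r^p ,
\]
with a constant depending also on the codimension data. If~\eqref{eq:H} holds, the right side tends to infinity, so~\eqref{eq:C} fails. Hence the solution is always unique, which is~\cite[Theorem~1.1]{KRST}.
\end{example}

\begin{example}\label{ex:cusp}
Let $X=\R^n$ with $1<p<n-1$, so that~\eqref{eq:H} holds. For $a>0$, put $\varrho(t)=(1+|t|)^{-a}$ and
\[
E=\{(t,y)\in[0,\infty)\times\R^{n-1}:\ |y|\le\varrho(t)\}.
\]
The complement is a uniform domain whose boundary is connected and unbounded, and hence uniformly perfect. For large $r$, with constants depending on $a$, $n$ and $p$,
\[
\rcapa_p(E\cap B(0,r),B(0,2r))\simeq\int_0^r\varrho(t)^{n-1-p}\,dt .
\]
For the lower bound, integrate the $(n-1)$-dimensional capacities of the slices with $0<t<r/2$. For the upper bound, test with $\min\{1,(2-|y|/\varrho(t))_+\}$ times a $1$-Lipschitz cutoff in $t$. By Theorem~\ref{thm:unique}, solutions are unique exactly when $a(n-1-p)\le1$. So the uniqueness statement of~\cite{KRST} becomes false if~\eqref{eq:codim} is simply omitted.
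\end{example}

We end with the inhomogeneous trace problem. Let $\{\zeta_i\}$ be a uniformly Lipschitz partition of unity on $X$, where $\zeta_i$ vanishes outside a ball $A_i$ of radius $1$ and these balls have bounded overlap. Put $E_i=E\cup(X\setminus A_i)$, and let $\Ext_{E_i}$ be the operator of Theorem~\ref{thm:trace} for $E_i$. For a Borel function $f$ on $E$, let $f_i$ equal $\zeta_if$ on $E$ and $0$ on the rest of $E_i$.

\begin{corollary}\label{cor:inhom}
The function $f$ agrees q.e.\ on $E$ with a function in $N^{1,p}(X)$ if and only if $\sum_i\|f_i\|_{E_i}^p<\infty$ and each $f_i$ satisfies~\eqref{eq:recover}, formed for $E_i$, q.e.\ on $E_i$. In that case the sum is comparable to the $p$th power of the least norm of an extension. The map $f\mapsto\sum_i\Ext_{E_i}f_i$ is a bounded linear extension operator from the trace space into $N^{1,p}(X)$.
\end{corollary}

\begin{proof}
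If $u\in N^{1,p}(X)$ extends $f$, then $\zeta_iu$ extends $f_i$, and $\sum_i\|g_{\zeta_iu}\|_p^p\lesssim\|u\|^p_{N^{1,p}(X)}$. So the conditions are necessary, by Proposition~\ref{prop:trace} and Lemma~\ref{lem:recover}.

Conversely, the conditions and Lemma~\ref{lem:recover} imply that $u_i=\Ext_{E_i}f_i$ equals $f_i$ q.e.\ on $E_i$. In particular $u_i$ vanishes q.e.\ outside $A_i$. By (P1) and (P2), $\|u_i\|_p\lesssim\|g_{u_i}\|_p\lesssim\|f_i\|_{E_i}$. By bounded overlap, $\sum_iu_i$ lies in $N^{1,p}(X)$ with the required bound, and it equals $f$ q.e.\ on $E$.
\end{proof}

For $X=\R^n$, the space $N^{1,p}(X)$ consists of the quasicontinuous representatives of $W^{1,p}(\R^n)$. Corollary~\ref{cor:inhom} thus answers the three questions of~\cite[Problem~A]{T1} for every $1<p<\infty$ and every closed set of positive capacity.

\begin{thebibliography}{99}

\bibitem{AS} H. Aikawa and N. Shanmugalingam, \emph{Carleson-type estimates for $p$-harmonic functions and the conformal Martin boundary of John domains in metric measure spaces}, Michigan Math. J. 53 (2005).

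\bibitem{AL} N. Arcozzi and M. Levi, \emph{Equilibrium measures on trees}, Collect. Math. 74 (2023).

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{BBL} A. Bj\"orn, J. Bj\"orn and J. Lehrb\"ack, \emph{Volume growth, capacity estimates, $p$-parabolicity and sharp integrability properties of $p$-harmonic Green functions}, J. Anal. Math. 150 (2023).

\bibitem{BS} J. Bj\"orn and N. Shanmugalingam, \emph{Poincar\'e inequalities, uniform domains and extension properties for Newton--Sobolev functions in metric spaces}, J. Math. Anal. Appl. 332 (2007).

\bibitem{Cal} A. P. Calder\'on, \emph{Estimates for singular integral operators in terms of maximal functions}, Studia Math. 44 (1972).

\bibitem{CC} S. Cao and Z.-Q. Chen, \emph{Boundary trace theorems for symmetric reflected diffusions}, arXiv:2410.19201.

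\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \emph{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. 53 (2004).

\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).

\bibitem{FK} C. Fefferman and B. Klartag, \emph{Linear extension operators for Sobolev spaces on radially-symmetric binary trees}, arXiv:2301.13792.

\bibitem{GKS} R. Gibara, R. Korte and N. Shanmugalingam, \emph{Solving a Dirichlet problem for unbounded domains via a conformal transformation}, Math. Ann. 389 (2024).

\bibitem{GS} R. Gibara and N. Shanmugalingam, \emph{Trace and extension theorems for homogeneous Sobolev and Besov spaces for unbounded uniform domains in metric measure spaces}, arXiv:2211.12708.

\bibitem{HaK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

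\bibitem{Han} D. Hansevi, \emph{The obstacle and Dirichlet problems associated with $p$-harmonic functions in unbounded sets in $\R^n$ and metric spaces}, Ann. Acad. Sci. Fenn. Math. 40 (2015).

\bibitem{Hao} L. Hao, \emph{A Wiener criterion at infinity for $p$-massiveness on weighted graphs}, arXiv:2603.28358.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier 33 (1983).

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

\bibitem{HoK} I. Holopainen and P. Koskela, \emph{Volume growth and parabolicity}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem{HyK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).

\bibitem{KM} N. Kajino and M. Murugan, \emph{Heat kernel estimates for boundary traces of reflected diffusions on uniform domains}, arXiv:2312.08546.

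\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. 167 (2008).

\bibitem{KS} J. Kinnunen and N. Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001).

\bibitem{KRST} R. Korte, S. Rogovin, N. Shanmugalingam and T. Takala, \emph{Solving Dirichlet problem on unbounded uniform domains by using sphericalization techniques}, arXiv:2602.15701.

\bibitem{KN} P. Koskela and K. Nguyen, \emph{Existence and uniqueness of limits at infinity for homogeneous Sobolev functions}, arXiv:2203.01020.

\bibitem{Maly} L. Mal\'y, \emph{Trace and extension theorems for Sobolev-type functions in metric spaces}, arXiv:1704.06344.

\bibitem{Planar} \emph{Planar Sobolev extension and trace}, preprint, arXiv:2612.16956.

\bibitem{Sha} N. Shanmugalingam, \emph{Harmonic functions on metric spaces}, Illinois J. Math. 45 (2001).

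\bibitem{Shv} P. Shvartsman, \emph{Sobolev $W^1_p$-spaces on closed subsets of $\R^n$}, Adv. Math. 220 (2009).

\bibitem{T2} A. I. Tyulenev, \emph{Traces of Sobolev spaces to irregular subsets of metric measure spaces}, Sb. Math. 214 (2023).

\bibitem{T1} A. I. Tyulenev, \emph{Almost sharp descriptions of traces of Sobolev $W^1_p(\R^n)$-spaces to arbitrary compact subsets of $\R^n$. The case $p\in(1,n]$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 397--467.

\bibitem{VT} S. K. Vodop'yanov and A. I. Tyulenev, \emph{Sobolev $W^1_p$-spaces on $d$-thick closed subsets of $\R^n$}, Sb. Math. 211 (2020), 786--837.

\end{thebibliography}

\end{document}
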